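\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Supp}{\operatorname{Supp}}

\title{Invariant $C^*$-subalgebras from a single Powers average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amrutam and Jiang proved that, for a torsion-free non-amenable hyperbolic group $\Gamma$, each conjugation-invariant unital $C^*$-subalgebra of $C_r^*(\Gamma)$ comes from a normal subgroup. We give a short elementary proof. Every Fourier term of a trace-zero element $a$ is, up to a scalar, a norm limit of averages of products of three conjugates of $a$ and $a^*$. The only estimate needed is that of Powers. The argument applies to all Powers groups and their finite direct products, and hence to acylindrically hyperbolic groups with trivial finite radical.
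\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a discrete group $\Gamma$ and let it act on $C_r^*(\Gamma)$ by conjugation. For each normal subgroup $N$, the subalgebra $C_r^*(N)$ is stable under this action, and one may ask whether there are any others. Throughout, subalgebras contain the identity of $C_r^*(\Gamma)$.

\begin{definition}[\cite{AJ}]
The group $\Gamma$ has the \emph{$C^*$-ISR property} (invariant subalgebra rigidity) if the algebras $C_r^*(N)$, $N\triangleleft\Gamma$, are the only $\Gamma$-invariant $C^*$-subalgebras of $C_r^*(\Gamma)$.
\end{definition}

Our purpose is to give a short proof of the next two theorems. In the torsion-free case they are the main results of Amrutam and Jiang \cite{AJ}. Countable groups with torsion are covered by the work of Amrutam, Klisse and Pagliero \cite{AKP}.

\begin{theorem}\label{thm:hyp}
Every torsion-free non-amenable hyperbolic group has the $C^*$-ISR property. So does every acylindrically hyperbolic group without non-trivial finite normal subgroups.
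\end{theorem}

\begin{theorem}\label{thm:hypprod}
Every finite direct product of groups as in Theorem~\ref{thm:hyp} has the $C^*$-ISR property.
\end{theorem}

Negative curvature enters only through the classical fact that these groups are Powers groups (Definition~\ref{def:powers}), whose proof we include. What we actually establish is the following statement, which to our knowledge is new in this generality.

\begin{theorem}\label{thm:powers}
Powers groups, and finite direct products of Powers groups, have the $C^*$-ISR property.
\end{theorem}

The corresponding question for $L(\Gamma)$ was answered for higher rank lattices by Kalantar and Panagopoulos \cite{KP}, for torsion-free hyperbolic groups in \cite{AJ23}, and for i.c.c.\ acylindrically hyperbolic groups by Chifan, Das and Sun \cite{CDS}. These proofs use the conditional expectation onto the subalgebra, which a $C^*$-subalgebra need not admit.

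Two ways around this difficulty are known for hyperbolic groups. In \cite{AJ}, an analysis of states on $C(\partial\Gamma)\rtimes_r\Gamma$ and a Hahn--Banach argument show that an invariant subalgebra is preserved by the expectations onto maximal cyclic subgroups. These expectations are then applied several times inside a suitable free subgroup, until a group element is isolated. The same scheme gives a relative version in \cite{Am}. In \cite{AKP}, Fourier coefficients are extracted under the hypothesis that $C_r^*(\Gamma\star\mathbb Z)$ embeds in a suitable way into an ultrapower of $C_r^*(\Gamma)$. That hypothesis is supplied by recent selflessness theorems, notably those of Ozawa and Yang (see \cite[Remark~3.2]{AKP}). The results of \cite{AKP} also cover relative rigidity and crossed products, which we do not treat.

We use neither cyclic subgroups, free products, ultrapowers nor Hahn--Banach separation. Write $x^h=\lambda(h)x\lambda(h)^*$. Our proof consists of one formula: if $\tau_0(a)=0$ and $g\in\Gamma$, then for suitable $h_1,\dots,h_n\in\Gamma$,
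\begin{equation}\label{eq:formula}
\frac1n\sum_{i=1}^n (a^*)^{h_i}\;a\;a^{g^{-1}h_i}\ \approx\ \tau_0(a^*a)\,\tau_0(a\lambda(g)^*)\,\lambda(g)
\end{equation}
in norm, to any prescribed accuracy. The left side lies in every invariant subalgebra containing $a$, and the theorem follows.

The norm estimate behind \eqref{eq:formula} is due to Powers \cite{Po}. The idea of multiplying conjugates of $a$ before averaging comes from \cite{AJ}. Isolating a coefficient by multiplying $a\lambda(g)^*$ on both sides with elements of the subalgebra is familiar from Galois correspondences for crossed products \cite{Ch,CS}. Our observation is that the conjugates of $a^*$ and $a$ can themselves serve as these multipliers.

\section{Preliminaries}

\subsection{Fourier coefficients}
We write $\lambda$ for the left regular representation and $\tau_0(a)=\langle a\delta_e,\delta_e\rangle$ for the canonical trace. For $a\in C_r^*(\Gamma)$ put
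\[
\hat a(s)=\tau_0(a\lambda(s)^*),\qquad \Supp(a)=\{s\in\Gamma:\hat a(s)\neq0\}.
\]
Then $a\delta_e=\sum_s\hat a(s)\delta_s$, so $\tau_0(a^*a)=\sum_s|\hat a(s)|^2$. Since $a$ commutes with right translations, it is determined by $\hat a$. On the dense subalgebra $\C\Gamma$ we also use the norm $\|a\|_1=\sum_s|\hat a(s)|$.

For $H\le\Gamma$ we regard $C_r^*(H)$ as a subalgebra of $C_r^*(\Gamma)$. The canonical conditional expectation $\E_H$ onto it keeps the coefficients on $H$ and erases the others \cite[Section~2.5]{BO}. As for operators, $s^h$ means $hsh^{-1}$ when $s,h\in\Gamma$.

\subsection{Powers groups}
\begin{definition}[de la Harpe \cite{dlH85}]\label{def:powers}
A non-trivial group $\Gamma$ is a \emph{Powers group} if, for each finite $F\subset\Gamma\setminus\{e\}$ and each $n\ge1$, there are $D\subset\Gamma$ and $h_1,\dots,h_n\in\Gamma$ such that
\begin{enumerate}
\item[(P1)] $s(\Gamma\setminus D)\subset D$ for all $s\in F$;
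\item[(P2)] the sets $D,h_1D,\dots,h_nD$ are pairwise disjoint.
\end{enumerate}
\end{definition}

The usual definition omits $D$ from the list in (P2). This makes no difference: take $n+1$ disjoint translates $h_0D,\dots,h_nD$ and replace each $h_i$ by $h_0^{-1}h_i$.

\subsection{Reduction to supports}
As in \cite{AJ}, the goal is to put the support of each element into the subalgebra.

\begin{lemma}\label{lem:support}
Let $\A\le C_r^*(\Gamma)$ be an invariant $C^*$-subalgebra. Suppose that $\lambda(g)\in\A$ whenever $a\in\A$ and $e\ne g\in\Supp(a)$. Then $\A=C_r^*(N)$ for a normal subgroup $N$.
\end{lemma}

\begin{proof}
The set $N=\{g:\lambda(g)\in\A\}$ is a normal subgroup, and $C_r^*(N)\subset\A$. Each $a\in\A$ is supported in $N$, so it has the same coefficients as $\E_N(a)$. Thus $a=\E_N(a)\in C_r^*(N)$.
\end{proof}

\section{Two-sided averaging and rigidity}

We begin with Powers' estimate, which is valid in any group.

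\begin{lemma}\label{lem:estimate}
Let $D_1,\dots,D_n\subset\Gamma$ be pairwise disjoint, and let $w_1,\dots,w_n\in\Gamma$ satisfy $w_i(\Gamma\setminus D_i)\subset D_i$. Then $\left\|\frac1n\sum_i\lambda(w_i)\right\|\le 2/\sqrt n$.
\end{lemma}

\begin{proof}
Let $p_i$ be the projection onto $\ell^2(D_i)$. By hypothesis, $\lambda(w_i)=\lambda(w_i)p_i+p_i\lambda(w_i)(1-p_i)$. For unit vectors $\xi,\eta$, orthogonality of the $p_i$ and the Cauchy--Schwarz inequality give
\[
\sum_i|\langle\lambda(w_i)\xi,\eta\rangle|\le\sum_i\bigl(\|p_i\xi\|+\|p_i\eta\|\bigr)\le2\sqrt n.\qedhere
\]
\end{proof}

Powers applied this to conjugates $w_i=s^{h_i}$. It applies just as well to words with three letters.

\begin{lemma}\label{lem:words}
Let $\Gamma$ be a Powers group, $F\subset\Gamma$ finite and $n\geq1$. There are $h_1,\dots,h_n\in\Gamma$ and pairwise disjoint sets $D_1,\dots,D_n\subset\Gamma$ such that
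\[
s^{h_i}\,r\,t^{h_i}\,(\Gamma\setminus D_i)\subset D_i\qquad(1\le i\le n)
\]
for all $s,t\in F\setminus\{e\}$ and $r\in F$ with $(r,st)\ne(e,e)$.
\end{lemma}

\begin{proof}
Apply Definition~\ref{def:powers} to $F'=(F\cup FF)\setminus\{e\}$ and put $D_i=h_iD$. By (P1), $u^{h_i}$ maps $\Gamma\setminus D_i$ into $D_i$ for each $u\in F'$. This settles the case $r=e$, where the word is $(st)^{h_i}$.

If $r\neq e$, then (P1) and (P2) give $rD_i\subset r(\Gamma\setminus D)\subset D\subset\Gamma\setminus D_i$. Hence
\[
\Gamma\setminus D_i\xrightarrow{\ t^{h_i}\ }D_i\xrightarrow{\ r\ }\Gamma\setminus D_i\xrightarrow{\ s^{h_i}\ }D_i.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:average}
Let $\Gamma$ be a Powers group and let $x,b,y\in C_r^*(\Gamma)$ with $\tau_0(x)=\tau_0(y)=0$. For each $\epsilon>0$ there are $h_1,\dots,h_n\in\Gamma$ such that
\begin{equation}\label{eq:average}
\Bigl\|\frac1n\sum_{i=1}^n x^{h_i}\,b\,y^{h_i}-\tau_0(xy)\tau_0(b)1\Bigr\|<\epsilon.
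\end{equation}
\end{prop}

\begin{proof}
The expression inside the norm is trilinear in $(x,b,y)$ and is bounded by $2\|x\|\|b\|\|y\|$, whatever $n$ and the $h_i$ are. As $\C\Gamma\cap\ker\tau_0$ is dense in $\ker\tau_0$, we may assume that $x,b,y\in\C\Gamma$. Let $F$ be the union of their supports. Given $n$, take $h_1,\dots,h_n$ from Lemma~\ref{lem:words} and expand:
\begin{equation}\label{eq:expand}
\frac1n\sum_{i=1}^n x^{h_i}\,b\,y^{h_i}
=\sum_{s,t\in F\setminus\{e\}}\ \sum_{r\in F}\hat x(s)\,\hat b(r)\,\hat y(t)\cdot\frac1n\sum_{i=1}^n\lambda\bigl(s^{h_i}\,r\,t^{h_i}\bigr).
\end{equation}
The terms with $(r,st)=(e,e)$ add up to $\hat b(e)\sum_s\hat x(s)\hat y(s^{-1})\,1=\tau_0(b)\tau_0(xy)1$. In each remaining term, the average over $i$ has norm at most $2/\sqrt n$, by Lemmas~\ref{lem:estimate} and~\ref{lem:words}. So the left side of \eqref{eq:average} is at most $2\|x\|_1\|b\|_1\|y\|_1/\sqrt n$, which is less than $\epsilon$ for large $n$.
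\end{proof}

\begin{theorem}\label{thm:single}
Every Powers group has the $C^*$-ISR property.
\end{theorem}

\begin{proof}
Let $\A$ be an invariant $C^*$-subalgebra, $a\in\A$ and $e\neq g\in\Supp(a)$. Subtracting a scalar, we may assume $\tau_0(a)=0$. Apply Proposition~\ref{prop:average} to $(x,b,y)=(a^*,\,a\lambda(g)^*,\,a)$ and multiply on the right by $\lambda(g)$. Since $\lambda(g)^*a^h\lambda(g)=a^{g^{-1}h}$, we obtain
\begin{equation}\label{eq:extract}
\Bigl\|\frac1n\sum_{i=1}^n (a^*)^{h_i}\;a\;a^{g^{-1}h_i}-\tau_0(a^*a)\,\hat a(g)\,\lambda(g)\Bigr\|<\epsilon .
\end{equation}
The average belongs to $\A$, the number $\epsilon>0$ is arbitrary, and $\tau_0(a^*a)\hat a(g)\neq0$. Therefore $\lambda(g)\in\A$, and Lemma~\ref{lem:support} applies.
\end{proof}

\section{Hyperbolic and acylindrically hyperbolic groups}

It remains to check that the groups in Theorem~\ref{thm:hyp} are Powers groups. The argument is standard and goes back to \cite{dlH85,dlH88}.

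\subsection{From dynamics to partitions}
Let $\Gamma$ act by homeomorphisms on a Hausdorff space $X$, not necessarily compact. The action is \emph{minimal} if all orbits are dense. It is \emph{topologically free} if the fixed set of each $s\neq e$ has empty interior.

An element $u$ has \emph{north--south dynamics} if it fixes two points $u^+\neq u^-$ and, for all neighbourhoods $U^\pm$ of $u^\pm$, one has $u^m(X\setminus U^-)\subset U^+$ for all large $m$. Taking complements, one then also has $u^{-m}(X\setminus U^+)\subset U^-$.

\begin{prop}\label{prop:dynamics}
Suppose that $\Gamma\curvearrowright X$ is minimal and topologically free, and that $u,v\in\Gamma$ have north--south dynamics with $\{u^+,u^-\}\cap\{v^+,v^-\}=\emptyset$. Then $\Gamma$ is a Powers group.
\end{prop}

\begin{proof}
Let $F\subset\Gamma\setminus\{e\}$ be finite. Finitely many closed nowhere dense sets cannot cover $X$, so some $\xi\in X$ is moved by every $s\in F$. Choose an open set $U\ni\xi$ with $sU\cap U=\emptyset$ for all $s\in F$.

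By minimality, $ku^+\in U$ for some $k\in\Gamma$. For large $l$, the element $c=ku^l$ sends both $v^+$ and $v^-$ into $U$. Thus $h=cvc^{-1}$ has north--south dynamics with $h^\pm\in U$. After replacing $h$ by a power, we have $h^m(X\setminus U)\subset U$ for all $m\neq0$.

Put $D=\{g\in\Gamma:g\xi\notin U\}$. The choice of $U$ gives (P1). Moreover $h^mD\cap D=\emptyset$ for all $m\ne0$, so (P2) holds with $h_i=h^i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}
By Theorem~\ref{thm:single}, it suffices to verify the hypotheses of Proposition~\ref{prop:dynamics}.

Let $\Gamma$ be torsion-free, non-amenable and hyperbolic, and take $X=\partial\Gamma$. We use the following textbook facts \cite[Chapter~8]{GH}. The space $X$ is metrizable and has no isolated points, and the action is minimal. Each element of infinite order has exactly two fixed points and north--south dynamics, and there are two such elements with disjoint fixed sets. Since $\Gamma$ is torsion-free, each $s\neq e$ fixes only two points, so the action is topologically free.

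Now let $\Gamma$ be acylindrically hyperbolic without non-trivial finite normal subgroups; this includes the torsion-free case. By \cite[Theorems~1.1 and~1.2]{Os}, $\Gamma$ acts acylindrically and non-elementarily on a hyperbolic Cayley graph $S$, and it contains two loxodromic elements with disjoint pairs of limit points. Take for $X$ the metrizable space $\partial S$. Loxodromic elements have north--south dynamics on $X$ by \cite[Proposition~3.4]{Ha}. As the action on $S$ is cobounded and acylindrical and $\Gamma$ has no non-trivial finite normal subgroup, the action on $X$ is minimal and topologically free by \cite[Proposition~0.3]{AD}. \qed

\section{Finite direct products}

In this section $\Gamma=\Gamma_1\times\dots\times\Gamma_k$, where each $\Gamma_j$ is a Powers group. Let $\pi_j\colon\Gamma\to\Gamma_j$ be the coordinate maps and put $\E_j=\E_{\ker\pi_j}$. The maps $\E_j$ commute with one another.

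It is enough to check the hypothesis of Lemma~\ref{lem:estimate} in one coordinate. That is, if $D_1,\dots,D_n\subset\Gamma_j$ are pairwise disjoint and $w_1,\dots,w_n\in\Gamma$, then
\begin{equation}\label{eq:coordinate}
\pi_j(w_i)(\Gamma_j\setminus D_i)\subset D_i\ \text{ for all } i
\quad\Longrightarrow\quad
\Bigl\|\frac1n\sum_{i=1}^n\lambda(w_i)\Bigr\|\le\frac2{\sqrt n}.
\end{equation}
This is Lemma~\ref{lem:estimate} for the sets $\pi_j^{-1}(D_i)$.

\subsection{Erasing a coordinate}
The next lemma is a special case of \cite[Theorem~5.2]{AJ}. We prove it directly.

\begin{lemma}\label{lem:slice}
If $\A\le C_r^*(\Gamma)$ is an invariant $C^*$-subalgebra, then $\E_j(\A)\subset\A$ for all $j$.
\end{lemma}

\begin{proof}
Let $a\in\A$, $a_0\in\C\Gamma$ and $n\ge1$. Apply Definition~\ref{def:powers} to the set $\pi_j(\Supp(a_0))\setminus\{e\}$, obtaining $D\subset\Gamma_j$ and $h_1,\dots,h_n\in\Gamma_j\le\Gamma$. Let $s\in\Supp(a_0)$. If $\pi_j(s)=e$, then $s^{h_i}=s$ for all $i$. Otherwise \eqref{eq:coordinate} applies with $w_i=s^{h_i}$ and $D_i=h_iD$. Hence
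\[
\Bigl\|\frac1n\sum_{i=1}^na^{h_i}-\E_j(a)\Bigr\|\le2\|a-a_0\|+\frac{2\|a_0\|_1}{\sqrt n}.
\]
The average lies in $\A$. Choose $a_0$ close to $a$, and then $n$ large.
\end{proof}

\subsection{Rigidity for products}

\begin{prop}\label{prop:averageprod}
The conclusion of Proposition~\ref{prop:average} holds for all $x,b,y\in C_r^*(\Gamma)$ such that $\E_j(x)=\E_j(y)=0$ for every $j$.
\end{prop}

\begin{proof}
Call $s\in\Gamma$ \emph{full} if none of its coordinates is trivial. The bounded map $\prod_j(\mathrm{id}-\E_j)$ fixes $x$ and $y$, and it sends $\C\Gamma$ onto the span of the full elements. As before, we may therefore assume that $x,b,y\in\C\Gamma$, with $x$ and $y$ supported on full elements. Let $F$ be the union of the three supports.

Given $n$, apply Lemma~\ref{lem:words} to $\pi_j(F)\subset\Gamma_j$ for each $j$, and use the resulting elements as the coordinates of $h_1,\dots,h_n\in\Gamma$. In the expansion \eqref{eq:expand}, the terms with $(r,st)=(e,e)$ again add up to $\tau_0(xy)\tau_0(b)1$. For any other non-zero term, $s$ and $t$ are full and $(\pi_j(r),\pi_j(st))\neq(e,e)$ for some $j$. Lemma~\ref{lem:words} in that coordinate and \eqref{eq:coordinate} bound its average over $i$ by $2/\sqrt n$. The total error is once more at most $2\|x\|_1\|b\|_1\|y\|_1/\sqrt n$.
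\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:powers} and~\ref{thm:hypprod}]
Let $\A\le C_r^*(\Gamma)$ be an invariant $C^*$-subalgebra, $a\in\A$ and $e\ne g\in\Supp(a)$. Put $J=\{j:\pi_j(g)\ne e\}$ and $\Gamma_J=\prod_{j\in J}\Gamma_j$, so that $g\in\Gamma_J$. Replace $a$ by
\[
\Bigl(\prod_{j\notin J}\E_j\prod_{j\in J}(\mathrm{id}-\E_j)\Bigr)(a).
\]
This does not change $\hat a(g)$, and the new element lies in $\A$ by Lemma~\ref{lem:slice}. Now $a\in C_r^*(\Gamma_J)$, and $\E_j(a)=\E_j(a^*)=0$ for all $j\in J$.

Proposition~\ref{prop:averageprod}, applied in $\Gamma_J$ to $(a^*,\,a\lambda(g)^*,\,a)$, yields \eqref{eq:extract} for every $\epsilon>0$. So $\lambda(g)\in\A$, and Lemma~\ref{lem:support} gives Theorem~\ref{thm:powers}. Theorem~\ref{thm:hypprod} follows, because its factors were shown to be Powers groups in Section~4.
\end{proof}

\begin{remark}
For products, the hypothesis of Proposition~\ref{prop:averageprod} cannot be weakened to $\tau_0(x)=\tau_0(y)=0$. If $x=y^*=\lambda(s,e)$ and $b=\lambda(e,r)$ with $s,r\neq e$, then $x^hby^h=b$ for every $h$. In particular, Proposition~\ref{prop:average} fails for some $C^*$-simple groups, and our argument does not decide the question, raised in \cite{AJ}, of whether all $C^*$-simple groups have the $C^*$-ISR property.
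\end{remark}

\end{document}
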